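\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\Pf}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\id}{\trianglelefteq}
\newcommand{\wh}{\widehat}

\title{\textsc{Dickson's theorem and the Anderson--Divinsky--Suli\'nski property in varieties of algebras}}
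\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vspace{.7em}
\noindent\textbf{Abstract.} We determine the varieties of non-associative algebras over a field in which two basic theorems of torsion and radical theory hold. The varieties are assumed homogeneous, which is automatic when the field is infinite. Dickson's theorem, in the form that every class of objects generates a torsion theory, holds if and only if perfect subideals are ideals and so are subideals with reduced factors. Both conditions are expressed by finitely many identities, and the first is a higher analogue of algebraic coherence. Every Kurosh--Amitsur radical has the Anderson--Divinsky--Suli\'nski property if and only if every semisimple class is hereditary, if and only if perfect subideals are ideals and a weak form of Andrunakievich's lemma holds. The heredity of three explicit semisimple classes already suffices. The necessity of the conditions rests on a completion of subideals and on an automatic continuity result for morphisms into graded algebras.
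\vspace{.7em}
\hrule
\tableofcontents
\bigskip
\hrule

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Two theorems from the 1960s underlie much of the classical theory of torsion and radicals. The first is due to Dickson (\cite{Dickson}). In a well-powered, complete and cocomplete abelian category, the torsion-free classes are those closed under subobjects, products and extensions, and every class of objects generates a torsion theory. The second is due to Anderson, Divinsky and Suli\'nski (\cite{ADS}). For any Kurosh--Amitsur radical of associative or alternative rings, the radical of an ideal is an ideal of the whole ring. This is known as the \emph{ADS property}, and it implies that semisimple classes are \emph{hereditary}, that is, closed under ideals.

Neither theorem holds in general. Torsion theories have been developed in homological, normal and general pointed categories (\cite{BG,CDT,JT}), and recently in prenormal categories by Mantovani and Messora (\cite{PN,MM}). In these settings a torsion-free subcategory is recognised by an additional property of its reflection, such as idempotency of the kernel or stability under pullbacks. Closure under extensions is not enough (\cite{JT}), and the failure is already visible for crossed modules (\cite{MSS}). The ADS property appears in the same literature as a hypothesis. It is condition (N) of \cite{EG}, on which the correspondence with stable factorisation systems depends (see also \cite[Section~5]{MM}), and it governs the existence of fibrewise localisations (\cite{GS}).

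In radical theory the corresponding question has a long history. Non-hereditary semisimple classes were found by Leavitt and Armendariz (\cite{LA}), and Gardner showed that they are the rule for commutative and for anticommutative algebras (\cite{Gardner}). The positive results give sufficient conditions, usually modelled on Andrunakievich's lemma: if $J\id I\id X$ are associative rings, then the ideal $\overline J$ of $X$ generated by $J$ satisfies $\overline J^{\,3}\subseteq J$. The closest to the present work are those of Anderson and Gardner (\cite{AG}) and Nikitin (\cite{Nikitin}); see also \cite{Veldsman,Golubkov}. To our knowledge, no condition has been shown to be both necessary and sufficient for either theorem in arbitrary varieties of algebras.

The purpose of this paper is to give such conditions. We work in a homogeneous variety $\V$ of algebras over a field, with finitely many bilinear operations. This covers all such varieties over an infinite field, and all those defined by multilinear identities over any field. The answers are stated in terms of three conditions on chains $J\id I\id X$ in $\V$.
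\begin{itemize}
\item[(P)] If $J$ is perfect, then $J$ is an ideal of $X$.
\item[(R)] If $I/J$ and $X/I$ have no non-zero element of square zero, then $J$ is an ideal of $X$.
\item[(B)] The algebra $\overline J/J$ belongs to the Baer radical class.
\end{itemize}
We prove that \emph{every class of algebras generates a torsion theory if and only if \textup{(P)} and \textup{(R)} hold} (Theorem~\ref{dickson}). Each of the two conditions is witnessed by finitely many identities. We then prove that \emph{every radical has the ADS property if and only if every semisimple class is hereditary, if and only if \textup{(P)} and \textup{(B)} hold} (Theorem~\ref{ads}). Thus some form of Andrunakievich's lemma is unavoidable in any proof of the ADS theorem. It also follows that the heredity of three explicit semisimple classes forces the ADS property for all radicals.

The sufficiency of the conditions is short, and it follows the classical separation of radicals into those that contain the abelian algebras and those that do not (\cite{AG}). The difficulty lies in necessity. A subideal $J$ that is not an ideal need not be the radical of $I$ for any radical, since $J$ may well be isomorphic to $I/J$. We therefore change the chain so as to separate the two. Condition (P) turns the derived series of $J$ into a topology on $X$. After tensoring with a polynomial algebra and completing, the subideal becomes complete while the two factors become graded. We then show that a morphism from such a complete algebra to a graded one always has solvable image. This last argument uses an infinite system of equations, in the tradition of Specker, Higman and Dudley (\cite{Specker,Higman,Dudley}); for related questions on pro-nilpotent algebras, see \cite{Bergman}.

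Section~\ref{sec-prelim} collects the background. Section~\ref{sec-context} introduces the conditions on subideals and translates (P) and (R) into identities. The completion is constructed in Section~\ref{sec-completion}. Sections~\ref{sec-tf} and~\ref{sec-rad} contain the two main theorems, and Section~\ref{sec-examples} applies them to familiar varieties.

\section{Preliminaries}
\label{sec-prelim}

This section fixes notation and recalls what we need about torsion theories and radicals. Throughout the paper, $k$ is a field and $\Omega$ is a finite non-empty set. An \emph{algebra} is a $k$-vector space with a bilinear operation for each $\omega\in\Omega$. No unit is assumed.

\subsection*{Varieties of algebras}

We fix a variety $\V$ of algebras, and all algebras are taken in $\V$. We assume that $\V$ is \emph{homogeneous}, meaning that $A\otimes k[s]\in\V$ whenever $A\in\V$. This holds if $\V$ is defined by multilinear identities. It also holds if $k$ is infinite, since evaluation then embeds $A\otimes k[s]$ in a power of $A$. The category $\V$ is semi-abelian, hence prenormal, and its normal subobjects are the ideals.

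For subspaces $A,B$ of an algebra, $AB$ denotes the span of all $\omega(a,b)$ and $\omega(b,a)$ with $a\in A$, $b\in B$ and $\omega\in\Omega$. We write $xA$ for $(kx)A$. The derived series of $A$ is given by $A^{(0)}=A$ and $A^{(m+1)}=A^{(m)}A^{(m)}$, and its intersection is denoted by $A^{(\infty)}$. An algebra is \emph{abelian} if $AA=0$, \emph{perfect} if $AA=A$, and \emph{solvable} if some $A^{(m)}$ vanishes.

A subalgebra $Z$ of $X$ is \emph{accessible} if there is a finite chain $Z=Z_0\id Z_1\id\dots\id Z_r=X$. In that case $Z\cap Y$ is accessible in $Y$ for every subalgebra $Y$, and the image of $Z$ in any quotient of $X$ is accessible. The derived terms of an ideal are accessible.

\begin{definition}
An algebra is \emph{reduced} if it has no non-zero abelian subalgebra, that is, no element $a\ne0$ with $\omega(a,a)=0$ for all $\omega$. It is \emph{hereditarily semiprime} if it has no non-zero accessible abelian subalgebra.
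\end{definition}

Reduced algebras are hereditarily semiprime. A solvable accessible subalgebra of a hereditarily semiprime algebra is zero, since otherwise its last non-zero derived term would be accessible and abelian.

An algebra is \emph{positively graded} if $G=\bigoplus_{d\ge1}G_d$ with $G_dG_e\subseteq G_{d+e}$. The main example for us is
\[
A^+=A\otimes sk[s].
\]

\begin{lemma}
\label{plus}
If $A$ is reduced, or hereditarily semiprime, then so is $A^+$.
\end{lemma}
\begin{proof}
For a subspace $Z\subseteq A^+$, let $\lambda(Z)\subseteq A$ be the span of the leading coefficients of its non-zero elements. A product of two leading coefficients is either zero or the leading coefficient of the product. Hence $ZZ'\subseteq Z''$ implies $\lambda(Z)\lambda(Z')\subseteq\lambda(Z'')$. It follows that $\lambda$ sends non-zero abelian subalgebras to non-zero abelian subalgebras, and chains of ideals to chains of ideals.
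\end{proof}

We shall twice use a system of equations indexed by a tree. Let $\Sigma$ be the finite alphabet with two letters $\omega_0,\omega_1$ for each $\omega\in\Omega$, and let $\Sigma^*$ be the set of words in $\Sigma$. Given a finitely supported family $y=(y_v)_{v\in\Sigma^*}$ in an algebra, there is a unique finitely supported family $(z_v)=(z_v(y))$ such that
\begin{equation}
\label{tree}
z_v=y_v+\sum_{\omega\in\Omega}\omega(z_{v\omega_0},z_{v\omega_1})\qquad\text{for all }v\in\Sigma^*.
\end{equation}

A \emph{derived monomial} of depth $0$ is a variable. One of depth $n+1$ is an expression $\omega(\delta_0,\delta_1)$, where $\delta_0$ and $\delta_1$ have depth $n$ and share no variable. The values of the derived monomials of depth $n$ span $A^{(n)}$. Each variable of such a monomial has a \emph{position}, which is a word of length $n$: it is the empty word $\varnothing$ in depth $0$, and in $\omega(\delta_0,\delta_1)$ the positions coming from $\delta_\epsilon$ are prefixed by $\omega_\epsilon$.

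\begin{lemma}
\label{treelemma}
Let $\delta$ be a derived monomial of depth $n$, let $r=2^n$, and let $t_1,\dots,t_r$ be elements of an algebra. For $S\subseteq\{1,\dots,r\}$, let $t_S$ be the family equal to $t_l$ at the position of the $l$-th variable, for $l\in S$, and to zero elsewhere. Then $z_\varnothing(t_{\{1,\dots,r\}})=\delta(t_1,\dots,t_r)$. Moreover, for every family $y$ supported on words of length less than $n$,
\[
\sum_S(-1)^{r-|S|}z_\varnothing(y+t_S)=\delta(t_1,\dots,t_r).
\]
\end{lemma}
\begin{proof}
The first formula follows by induction on $n$. For the second, use \eqref{tree} to expand $z_\varnothing(y+t_{\{1,\dots,r\}})$ as a sum of monomials in the $y_v$ and the $t_l$. Then $z_\varnothing(y+t_S)$ is the sum of those monomials that involve no $t_l$ with $l\notin S$. The alternating sum therefore retains exactly the monomials that involve every $t_l$. If $\delta=\omega(\delta_0,\delta_1)$, such a monomial comes from the summand $\omega(z_{\omega_0},z_{\omega_1})$, and its two factors involve all the variables of $\delta_0$ and of $\delta_1$ respectively. By induction, the only such monomial is $\delta(t_1,\dots,t_r)$.
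\end{proof}

\subsection*{Torsion theories}

For a class $\mathcal A$ of algebras, let $\mathcal A^\perp$ be the class of algebras receiving only zero morphisms from the members of $\mathcal A$, and define ${}^\perp\mathcal A$ dually. An \emph{orthogonal pair} is a pair $(\T,\F)$ with $\T={}^\perp\F$ and $\F=\T^\perp$. Every class $\mathcal A$ \emph{generates} the orthogonal pair $({}^\perp(\mathcal A^\perp),\mathcal A^\perp)$, and every orthogonal pair arises in this way. In an orthogonal pair, $\T$ is closed under quotients and extensions.

\begin{definition}
A \emph{torsion theory} is an orthogonal pair $(\T,\F)$ such that every algebra $X$ has an ideal $\T(X)\in\T$ with $X/\T(X)\in\F$. The class $\F$ is then called \emph{torsion-free}. The torsion theory is \emph{characteristic} if $\T(I)\id X$ whenever $I\id X$.
\end{definition}

The first notion is equivalent to the usual one (\cite{BG,JT}). The second is condition (N) of \cite{EG}, with the name taken from \cite{MM}. Note that $\T(X)$ contains every subalgebra of $X$ that lies in $\T$.

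If a class $\F$ is closed under subalgebras and products, every algebra $X$ has a smallest ideal $\rho_\F X$ with quotient in $\F$. We have $X\in{}^\perp\F$ if and only if $\rho_\F X=X$.

We say that $\F$ is closed under \emph{transfinite extensions} if it contains every algebra $X$ with a descending chain $(X_\alpha)_{\alpha\le\mu}$ of the following kind: $X_0=X$ and $X_\mu=0$; each $X_{\alpha+1}$ is an ideal of $X_\alpha$ with quotient in $\F$; and intersections are taken at limit ordinals.

\begin{lemma}
\label{closure}
A class $\F$ is the second component of an orthogonal pair if and only if it is closed under subalgebras, products and transfinite extensions.
\end{lemma}
\begin{proof}
A class $\T^\perp$ is clearly closed under subalgebras and products. Given a chain as above with factors in $\T^\perp$, induction shows that a morphism from a member of $\T$ to $X$ lands in every $X_\alpha$, and so it is zero.

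Conversely, assume the closure properties and let $X\in({}^\perp\F)^\perp$. Put $X_{\alpha+1}=\rho_\F X_\alpha$ and take intersections at limits. The chain stabilises at a subalgebra lying in ${}^\perp\F$, which must be zero. Hence $X\in\F$.
\end{proof}

\subsection*{Radicals}

We refer to \cite{GW} for general background. A \emph{radical class} (in the sense of Kurosh and Amitsur) is a non-empty class $\R$ that is closed under quotients and extensions, and that contains every algebra which is the union of a chain of ideals in $\R$. Every algebra $X$ then has a largest ideal $\R(X)$ in $\R$, and $\R(X/\R(X))=0$. The algebras with $\R(X)=0$ form the \emph{semisimple class} of $\R$.

We say that $\R$ has the \emph{ADS property} if $\R(I)\id X$ whenever $I\id X$. This implies that the semisimple class is hereditary. If the semisimple class is hereditary, then
\begin{equation}
\label{accessible}
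\text{every accessible subalgebra of $X$ lying in $\R$ is contained in $\R(X)$,}
\end{equation}
because its image in $X/\R(X)$ is both radical and semisimple.

The perfect algebras form a radical class $\Pf$. The \emph{Baer radical class} $\beta$ is the smallest radical class containing the abelian algebras; it contains the solvable ones. The following construction provides further examples.

\begin{lemma}
\label{upper}
Let $\G$ be a class of hereditarily semiprime algebras that is closed under accessible subalgebras. Let $\R_\G$ consist of the algebras $A$ such that no $A^{(m)}$, $m\ge0$, maps onto a non-zero member of $\G$. Then $\R_\G$ is a radical class containing the abelian algebras. If $A\in\R_\G$ and $G\in\G$, every morphism $A^{(m)}\to G$ with accessible image is zero.
\end{lemma}
\begin{proof}
The last assertion is clear, and so is the fact that $\R_\G$ contains the abelian algebras and is closed under quotients. Let $f\colon A^{(m)}\to G$ be a surjection with $G\in\G$, and let $K\in\R_\G$ be an ideal of $A$. Since $K^{(m)}$ is accessible in $A^{(m)}$, we have $f(K^{(m)})=0$. Thus $f(K\cap A^{(m)})$ is a solvable ideal of $G$, and hence zero. If $A$ is a union of such ideals $K$, then $f=0$. If $A/K\in\R_\G$, then $f$ factors through $(A/K)^{(m)}$, and again $f=0$.
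\end{proof}

The first part of the next lemma is a special case of a result of Hoffman and Leavitt (\cite{HL}).

\begin{lemma}
\label{baer}
The class $\beta$ is closed under accessible subalgebras. Every hereditarily semiprime algebra is $\beta$-semisimple.
\end{lemma}
\begin{proof}
Let $\beta'$ consist of the algebras all of whose accessible subalgebras lie in $\beta$. It contains the abelian algebras and is closed under quotients. If $Z$ is accessible in $A$ and $K\id A$, then $Z\cap K$ is accessible in $K$ and $Z/(Z\cap K)$ is isomorphic to an accessible subalgebra of $A/K$. This shows that $\beta'$ is closed under extensions and unions of chains of ideals. Hence $\beta\subseteq\beta'$.

For the second assertion, let $\G$ be the class of all hereditarily semiprime algebras. By Lemma~\ref{upper} we have $\beta\subseteq\R_\G$, and no member of $\G$ has a non-zero ideal in $\R_\G$.
\end{proof}

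\section{The context}
\label{sec-context}

We now introduce the conditions on $\V$ that appear in the main theorems, and show that those relevant to torsion theories can be read off from identities. Given $J\id I\id X$, we write $\overline J$ for the ideal of $X$ generated by $J$. It is contained in $I$.

\begin{definition}
We say that $\V$ satisfies one of the following conditions if it holds for all chains $J\id I\id X$ in $\V$.
\begin{itemize}[leftmargin=3.2em]
\item[(P)] If $J$ is perfect, then $J\id X$.
\item[(R)] If $I/J$ and $X/I$ are reduced, then $J\id X$.
\item[(R$^*$)] If $I/J$ is reduced, then $J\id X$.
\item[(B)] $\overline J/J\in\beta$.
\end{itemize}
\end{definition}

By Lemma~\ref{baer}, condition (B) is equivalent to asking that $J\id X$ whenever $\beta(I/J)=0$. Indeed, if the latter holds and $J'/J=\beta(I/J)$, then $J'\id X$, so that $\overline J/J$ is an ideal of $J'/J\in\beta$. The other direction is immediate. In particular,
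\[
\text{(B)}\implies\text{(R$^*$)}\implies\text{(R)}.
\]

For a subalgebra $A$ of $X$ and an element $x\in X$, put
\[
M(A,x)=xA+A(xA)+A(A(xA))+\cdots.
\]
For $n\ge1$, we say that $\V$ satisfies $(\mathrm C_n)$ if
\[
xA^{(n)}\subseteq A\,M(A,x)\qquad\text{for all $X$, $A$ and $x$.}
\]
This is a finite set of identities. For each derived monomial $\delta$ of depth $n$, it expresses $\omega(x,\delta)$ and $\omega(\delta,x)$ as linear combinations of monomials of degree one in $x$, in which $x$ is not one of the two outermost factors. For a single operation, $(\mathrm C_1)$ is the pair of identities known as the $\lambda/\mu$-rules. Over an infinite field these characterise algebraic coherence, by a theorem of Garc\'ia-Mart\'inez and Van der Linden (\cite{GMV}).

\begin{proposition}
\label{perfect}
The following are equivalent.
\begin{enumerate}[i)]
\item $\V$ satisfies $(\mathrm C_n)$ for some $n$.
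\item $J^{(\infty)}\id X$ whenever $J\id I\id X$.
\item $\V$ satisfies \textup{(P)}.
\item Every perfect subalgebra of an algebra is contained in a perfect ideal.
\item If $J\id I\id X$ and $J$ is perfect, then $J$ is contained in a perfect ideal of $X$.
\end{enumerate}
Moreover, if $(\mathrm C_n)$ holds and $J\id I\id X$, then
\begin{equation}
\label{uniform}
X\,J^{((m+1)n)}\subseteq J^{(m)}\qquad\text{for all }m\ge0.
\end{equation}
\end{proposition}
\begin{proof}
Assume $(\mathrm C_n)$. We prove \eqref{uniform} by induction on $m$. For $x\in X$ we have $M(J,x)\subseteq I$, and so $xJ^{(n)}\subseteq JI\subseteq J$. Suppose that \eqref{uniform} holds for $m$, and put $A=J^{((m+1)n)}$. The subalgebra $J^{(m)}$ contains $A$ and $xA$, hence also $M(A,x)$. Therefore
\[
xJ^{((m+2)n)}=xA^{(n)}\subseteq A\,M(A,x)\subseteq J^{(m+1)}.
\]
This proves \eqref{uniform}, and i)$\implies$ii) follows.

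The implications ii)$\implies$iii)$\implies$v) and iv)$\implies$v) are clear. To prove ii)$\implies$iv), let $A$ be a perfect subalgebra of $X$, let $I$ be the ideal it generates, and put $J=II$. The ideal $J^{(\infty)}$ of $X$ contains $A$. Hence $I\subseteq J^{(\infty)}\subseteq II$, and $I$ is perfect.

It remains to prove v)$\implies$i). Let $E\in\V$ be presented by generators $x$ and $a_v$, for $v\in\Sigma^*$, and relations
\[
a_v=\sum_{\omega\in\Omega}\omega(a_{v\omega_0},a_{v\omega_1}).
\]
(Systems of this kind are also used to present universal perfect groups; see \cite{BC}.) Let $E_d$ be the span of the monomials of degree $d$ in $x$. Since $\V$ is homogeneous, there is a morphism $E\to E\otimes k[s]$ fixing each $a_v$ and sending $x$ to $xs$. It shows that $E=\bigoplus_{d\ge0}E_d$. The subalgebra $E_0$ is generated by the $a_v$, so it is perfect. Writing $M=M(E_0,x)$, we have $E_1=kx+M$ and $E_0E_1\subseteq M$.

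The subspace $N=E_0M+\sum_{d\ge2}E_d$ is an ideal of $E$. Put
\[
X=E/N=E_0\oplus E_1/E_0M,\qquad I=E_0\oplus M/E_0M,\qquad J=E_0.
\]
Then $XX\subseteq I$ and $II\subseteq J$, so that $J\id I\id X$. Every perfect subalgebra of $X$ lies in $X^{(2)}\subseteq J$. By v), $J$ is therefore an ideal of $X$. Comparing degrees, we obtain $xE_0\subseteq E_0M$ in $E$.

Now $E$ is the colimit of the free algebras $E^{[n]}$ on $x$ and the $a_v$ with $|v|=n$, with transition maps given by the relations. The finitely many statements $\omega(x,a_\varnothing)\in E_0M$ and $\omega(a_\varnothing,x)\in E_0M$ thus come from a single $E^{[n]}$, with $n\ge1$. Explicitly, let $B\subseteq E^{[n]}$ be generated by the $a_v$ with $|v|=n$, and let $\Delta\in B$ be the image of $a_\varnothing$. Then, for all $\omega$,
\[
\omega(x,\Delta),\ \omega(\Delta,x)\in B\,M(B,x).
\]
Take any algebra, a subalgebra $A$, an element $x'$, and a value $\delta(t_1,\dots,t_r)$ of a derived monomial of depth $n$ with all $t_l\in A$. Send $x$ to $x'$, send the generator at the position of the $l$-th variable to $t_l$, and send the other generators to zero. By Lemma~\ref{treelemma}, $\Delta$ is sent to $\delta(t_1,\dots,t_r)$. Hence $x'A^{(n)}\subseteq A\,M(A,x')$.
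\end{proof}

We turn to (R) and (R$^*$). Reduced algebras are closed under subalgebras and products. So for $y\in A$ there is a smallest ideal $r_A(y)$ of $A$ that contains $y$ and has a reduced quotient.

\begin{proposition}
\label{reduced}
Let $F$ be the free algebra on $x,y$. Let $N=r_F(y)$, and let $N^*$ be the ideal of $F$ generated by $y$. Then \textup{(R)} holds if and only if all $\omega(x,y)$ and $\omega(y,x)$ lie in $r_N(y)$. The same is true of \textup{(R$^*$)}, with $N^*$ in place of $N$.
\end{proposition}
\begin{proof}
For necessity, apply (R) to $r_N(y)\id N\id F$. Conversely, let $J\id I\id X$ have reduced factors, and let $f\colon F\to X$ be any morphism with $f(y)\in J$. Since $X/I$ is reduced, $f(N)\subseteq I$. Since $I/J$ is reduced, $f(r_N(y))\subseteq J$. As $f(x)$ and $f(y)$ are otherwise arbitrary, $XJ\subseteq J$. For (R$^*$) the argument is the same, with $f(N^*)\subseteq I$ now automatic.
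\end{proof}

\begin{remark}
An element $u$ lies in $r_A(y)$ if and only if there is a finite sequence $u_1,\dots,u_r=u$ in $A$ such that every $\omega(u_l,u_l)$ lies in the ideal generated by $y,u_1,\dots,u_{l-1}$. Indeed, such elements lie in $r_A(y)$ by induction, and concatenating sequences shows that they form an ideal containing $y$ with reduced quotient. Consequently (R) and (R$^*$), when they hold, are witnessed by finitely many identities in two variables.
\end{remark}

\section{Completions of subideals}
\label{sec-completion}

This section contains the two results on which the necessity proofs rest. The first replaces a subideal by a complete one, and its factors by graded algebras. The second shows that these two kinds of algebra are nearly orthogonal.

\begin{definition}
An algebra $C$ is \emph{solvably complete} if it has a chain of subspaces $C=U_0\supseteq U_1\supseteq\cdots$ with the following properties.
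\begin{enumerate}
\item The map $C\to\varprojlim C/U_m$ is bijective.
\item The operations are continuous for the linear topology defined by the $U_m$.
\item $U_mU_m\subseteq U_{m+1}$ for all $m$.
\end{enumerate}
\end{definition}

The $U_m$ are not required to be ideals. The last property gives $C^{(m)}\subseteq U_m$.

\begin{proposition}
\label{completion}
Suppose that $\V$ satisfies \textup{(P)}. For every chain $J\id I\id X$ there is a chain $\wh J\id\wh I\id\wh X$ in $\V$ such that:
\begin{enumerate}
\item $\wh J$ is solvably complete;
\item $\wh I/\wh J\cong(I/J)^+$ and $\wh X/\wh I\cong(X/I)^+$;
\item if $\wh J\id\wh X$, then $J\id X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the chain $J^+\id I^+\id X^+$, and put $D_m=(J^+)^{(m)}$. By Proposition~\ref{perfect}, there is an $n$ with $X^+D_{(m+1)n}\subseteq D_m$ for all $m$. Hence
\[
\omega(a+u,b+v)-\omega(a,b)\in D_m\qquad\text{for all }a,b\in X^+\text{ and }u,v\in D_{(m+1)n}.
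\]
The operations are thus uniformly continuous for the topology defined by the $D_m$, and they extend continuously to the vector space $\wh X=\varprojlim X^+/D_m$. The canonical morphism $\iota\colon X^+\to\wh X$ has dense image and $\wh X$ is Hausdorff. So $\wh X$ satisfies the identities of $\V$.

Let $U_m$ be the kernel of $\wh X\to X^+/D_m$, which is the closure of $\iota(D_m)$. By continuity, $U_mU_m\subseteq U_{m+1}$. Thus $\wh J=U_0$ is solvably complete. Let $\wh I$ be the closure of $\iota(I^+)$, that is, the preimage of $I^+/J^+$ under $\wh X\to X^+/J^+$. By continuity again, $\wh J\id\wh I\id\wh X$, and $\iota$ induces the isomorphisms in (2). Finally, $J^+=\iota^{-1}(\wh J)$. So $\wh J\id\wh X$ implies $J^+\id X^+$, and hence $J\id X$.
\end{proof}

\begin{proposition}
\label{slender}
Let $C$ be solvably complete, let $G$ be positively graded, and let $m\ge0$. Then every morphism $f\colon C^{(m)}\to G$ has solvable image.
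\end{proposition}

No continuity is assumed of $f$.

\begin{proof}
Suppose that the image is not solvable, so that $f(C^{(l)})\ne0$ for all $l\ge m$. For $g\in G$, let $\deg g$ be the largest degree occurring in $g$, with $\deg 0=0$.

We construct integers $0=n_0<n_1<\cdots$ and finitely supported families $y^0=0,y^1,y^2,\dots$ in $C^{(m)}$, indexed by $\Sigma^*$. Writing $p_i=f(z_\varnothing(y^i))$, we require for all $i\ge1$ that:
\begin{enumerate}[(a)]
\item $y^i-y^{i-1}$ is supported on words of length $n_i$, and $n_i>\deg p_{i-1}$;
\item $z_v(y^i)-z_v(y^{i-1})\in U_i$ whenever $|v|\le n_{i-1}$;
\item $p_i\ne p_{i-1}$.
\end{enumerate}
Given $y^{i-1}$, choose $n_i$ larger than $n_{i-1}$ and $\deg p_{i-1}$. There are finitely many words of length at most $n_i$, and the operations are continuous. So there is an $l\ge m$ such that (b) holds for $y^i=y^{i-1}+t$, whenever $t$ is supported on words of length $n_i$ and takes values in $U_l$. Since $f(C^{(l+n_i)})\ne0$, there are a derived monomial $\delta$ of depth $n_i$ and elements $t_1,\dots,t_r\in C^{(l)}\subseteq U_l$ with $f(\delta(t_1,\dots,t_r))\ne0$. By Lemma~\ref{treelemma},
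\[
\sum_S(-1)^{r-|S|}f\bigl(z_\varnothing(y^{i-1}+t_S)\bigr)\ne0.
\]
The signs add up to zero, so the elements $f(z_\varnothing(y^{i-1}+t_S))$ cannot all equal $p_{i-1}$. We choose $S$ accordingly and put $y^i=y^{i-1}+t_S$. This completes the construction.

For each $v$, the sequence $(y^i_v)_i$ is eventually constant, with value $y_v\in C^{(m)}$ say. By (b), the sequence $(z_v(y^i))_i$ converges to some $z_v\in C$. By continuity, the families $(y_v)$ and $(z_v)$ satisfy \eqref{tree}. If all the $z_v$ lie in $C^{(j)}$ with $j<m$, then \eqref{tree} shows that they all lie in $C^{(j+1)}$. Hence they all lie in $C^{(m)}$, and we may apply $f$ to them.

Fix $i$, and put $d_v=f(z_v)-f(z_v(y^i))$. For $|v|<n_{i+1}$ we have $y_v=y^i_v$, and therefore
\[
d_v=\sum_{\omega\in\Omega}\Bigl(\omega\bigl(d_{v\omega_0},f(z_{v\omega_1})\bigr)+\omega\bigl(f(z_{v\omega_0}(y^i)),d_{v\omega_1}\bigr)\Bigr).
\]
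Every element of $G$ has components in positive degrees only. By descending induction on $|v|\le n_{i+1}$, the element $d_v$ has no component of degree at most $n_{i+1}-|v|$. In particular, $f(z_\varnothing)$ and $p_i$ agree in degrees at most $n_{i+1}$. Since $\deg p_i<n_{i+1}$, it follows that $p_i=f(z_\varnothing)$ as soon as $n_{i+1}\ge\deg f(z_\varnothing)$. This contradicts (c).
\end{proof}

\section{Characterisations of torsion-free subcategories}
\label{sec-tf}

We can now determine when torsion-free subcategories of $\V$ are described by closure properties alone, with no hypothesis on the reflection.

\begin{theorem}
\label{dickson}
The following are equivalent.
\begin{enumerate}[i)]
\item Every class of algebras generates a torsion theory; that is, every orthogonal pair in $\V$ is a torsion theory.
\item The torsion-free classes in $\V$ are exactly the classes closed under subalgebras, products and transfinite extensions.
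\item $\V$ satisfies \textup{(P)} and \textup{(R)}.
\end{enumerate}
Moreover, every orthogonal pair is a characteristic torsion theory if and only if $\V$ satisfies \textup{(P)} and \textup{(R$^*$)}.
\end{theorem}
\begin{proof}
The equivalence of i) and ii) is Lemma~\ref{closure}.

Assume i). The perfect algebras are those with no non-zero morphism to an abelian algebra, so they form the first component of an orthogonal pair. This pair is a torsion theory, and hence every perfect subalgebra is contained in a perfect ideal. By Proposition~\ref{perfect}, (P) holds.

To prove (R), let $J\id I\id X$ have reduced factors, and take $\wh J\id\wh I\id\wh X$ as in Proposition~\ref{completion}. Let $(\T,\F)$ be the torsion theory generated by $\wh J$, so that $\F=\{\wh J\}^\perp$. The algebras $\wh I/\wh J$ and $\wh X/\wh I$ are positively graded, and they are reduced by Lemma~\ref{plus}. A morphism from $\wh J$ to either of them has solvable image by Proposition~\ref{slender}, and is therefore zero. So both lie in $\F$. It follows that $\T(\wh X)\subseteq\wh I$, and then that $\T(\wh X)\subseteq\wh J$. The opposite inclusion holds because $\wh J\in\T$. Thus $\wh J=\T(\wh X)$ is an ideal of $\wh X$, and $J\id X$.

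Conversely, assume iii), and let $(\T,\F)$ be an orthogonal pair. Fix an algebra $X$ and write $\rho=\rho_\F$. We distinguish two cases.

Suppose first that $\F$ contains no non-zero abelian algebra. Then all its members are reduced. Applying (R) to $\rho\rho X\id\rho X\id X$, we find that $\rho\rho X\id X$. The quotient $X/\rho\rho X$ is an extension of two members of $\F$, so it lies in $\F$. Hence $\rho\rho X=\rho X$. This means that $\rho X\in\T$, as required.

Suppose now that $\F$ contains a non-zero abelian algebra. Then all members of $\T$ are perfect. Let $A$ be the subalgebra of $X$ generated by all its subalgebras in $\T$; clearly $A\in\T$. Let $I$ be the ideal generated by $A$, and put $J=\rho I$. We have $A\subseteq J$, and since $A$ is perfect, $A\subseteq J^{(\infty)}$. By Proposition~\ref{perfect}, $J^{(\infty)}$ is an ideal of $X$, and so $I=J$. Therefore $I\in\T$, and $A=I$ is an ideal. As $\T$ is closed under extensions, $X/A$ has no non-zero subalgebra in $\T$. As $\T$ is closed under quotients, this gives $X/A\in\F$. This proves i).

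We turn to the last assertion. Assume (P) and (R$^*$), so that i) holds. Let $(\T,\F)$ be a torsion theory and let $I\id X$. In the first case above $I/\T(I)$ is reduced, and in the second $\T(I)$ is perfect. In both cases $\T(I)\id X$.

Conversely, assume that every orthogonal pair is a characteristic torsion theory. Then (P) holds, by the first part. Let $J\id I\id X$ with $I/J$ reduced. For the torsion theory generated by $\wh J$ we have $\wh I/\wh J\in\F$ as before, so that $\T(\wh I)=\wh J$. Hence $\wh J\id\wh X$, and $J\id X$.
\end{proof}

In most familiar varieties, ordinary extensions are enough. Following Zwier (\cite{Zwier}), we call $\V$ a \emph{$q$-variety}, for an integer $q\ge2$, if $I^q$ is an ideal of $X$ whenever $I$ is. Here $I^q$ is the span of all products of $q$ elements of $I$, with any bracketing and any operations.

\begin{corollary}
\label{literal}
Every $q$-variety satisfies \textup{(P)}. It satisfies \textup{(R)} if and only if its torsion-free classes are exactly the classes closed under subalgebras, products and extensions.
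\end{corollary}
\begin{proof}
For every algebra $A$ we have $A^{(q)}\subseteq A^q\subseteq A^{(1)}$. If $I$ is the ideal generated by a perfect subalgebra $A$, then the ideal $I^q$ contains $A$. So $I=I^q$ is perfect, and (P) follows from Proposition~\ref{perfect}.

The stated description of torsion-free classes implies Theorem~\ref{dickson}~ii), and hence (R). Conversely, assume (R), and let $\F$ be closed under subalgebras, products and extensions. For an algebra $X$, put $I=\rho_\F X$ and $J=\rho_\F I$. It is enough to show that $J\id X$. Indeed, then $X/J\in\F$, so that $J=I\in{}^\perp\F$ and $({}^\perp\F,\F)$ is a torsion theory.

If the members of $\F$ are reduced, then $J\id X$ by (R). Otherwise $\F$ contains a one-dimensional abelian algebra, hence all abelian algebras, hence all solvable ones. Put $K_0=J$ and $K_{m+1}=K_m^q$. These are ideals of $I$ with $J^{(qm)}\subseteq K_m\subseteq J^{(m)}$. Each $I/K_m$ is an extension of a solvable algebra by $I/J$, so it lies in $\F$. Minimality of $J$ gives $K_m=J$ for all $m$. Thus $J$ is perfect, and $J\id X$ by (P).
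\end{proof}

\begin{remark}
In a homological category, characteristic torsion theories correspond bijectively to the stable factorisation systems whose left class consists of normal epimorphisms (\cite[Proposition~3.5]{EG}). Under (P) and (R$^*$), every class of algebras therefore generates such a factorisation system. We do not know whether (R$^*$) follows from (P) and (R).
\end{remark}

\section{Torsion theories and radicals}
\label{sec-rad}

In this section we characterise the varieties in which all radicals have the ADS property. We first explain how this question fits into the framework of \cite{MM}.

\begin{remark}
Let $\V_{\mathrm{acc}}$ be the category with the objects of $\V$ and the morphisms whose image is accessible. Kernels, cokernels of kernels, and pullbacks along ideals are computed in $\V_{\mathrm{acc}}$ as in $\V$. So $\V_{\mathrm{acc}}$ is a pointed semi-prenormal category in the sense of \cite{PN,MM}. Its torsion theories are the pairs formed by a radical class and its semisimple class, for which the latter is hereditary. The theorem below thus determines when every radical of $\V$ is a torsion theory on $\V_{\mathrm{acc}}$.
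\end{remark}

From now on, let $\G$ be the class of hereditarily semiprime algebras that can be embedded in a positively graded algebra. It is closed under accessible subalgebras, so Lemma~\ref{upper} provides a radical class
\[
\Q=\R_\G.
\]
By Proposition~\ref{slender}, every solvably complete algebra belongs to $\Q$.

\begin{theorem}
\label{ads}
The following are equivalent.
\begin{enumerate}[i)]
\item Every radical class in $\V$ has the ADS property.
\item Every semisimple class in $\V$ is hereditary.
\item The semisimple classes of $\Pf$, $\beta$ and $\Q$ are hereditary.
\item $\V$ satisfies \textup{(P)} and \textup{(B)}.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications i)$\implies$ii)$\implies$iii) are clear.

Assume iv). Let $\R$ be a radical class, let $I\id X$, and put $J=\R(I)$. If all members of $\R$ are perfect, then $J\id X$ by (P). Otherwise $\R$ contains a one-dimensional abelian algebra. Then no non-zero abelian algebra is $\R$-semisimple, so $\R$ contains all abelian algebras, and $\beta\subseteq\R$. By (B), $\overline J/J$ is an ideal of $I/J$ lying in $\R$. Hence $\overline J=J$. This proves i).

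Now assume iii). By \eqref{accessible}, a perfect subalgebra $J$ with $J\id I\id X$ is contained in $\Pf(X)$. So (P) holds, by Proposition~\ref{perfect}. By \eqref{accessible} and Lemma~\ref{baer}, the $\beta$-semisimple algebras are exactly the hereditarily semiprime ones.

Call an algebra $Y$ \emph{neutral} if $J\id X$ for every chain $J\id I\id X$ such that $X/I\cong Y$ and $I/J$ is hereditarily semiprime. To prove (B), we must show that every algebra is neutral. We do so in two steps.

\medskip
\emph{Step 1: solvable algebras and hereditarily semiprime algebras are neutral.} Let $Y$ be of one of these two kinds, take a chain as above, and form $\wh J\id\wh I\id\wh X$. By Lemma~\ref{plus}, $\wh I/\wh J\in\G$. Put $K=\Q(\wh X)$. Since $\wh J\in\Q$, property \eqref{accessible} gives $\wh J\subseteq K$.

There is an $m$ such that $K^{(m)}\subseteq\wh I$. If $Y$ is solvable, this holds because $\wh X/\wh I\cong Y^+$ is solvable. If $Y$ is hereditarily semiprime, then $\wh X/\wh I\in\G$, so the image of the ideal $K$ in it is zero and we may take $m=0$.

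The subalgebra $K^{(m)}$ is accessible in $\wh X$, and hence in $\wh I$. By Lemma~\ref{upper}, its image in $\wh I/\wh J$ is zero. Thus $(K\cap\wh I)/\wh J$ is a solvable ideal of the hereditarily semiprime algebra $\wh I/\wh J$, and so it vanishes. We conclude that $\wh J=K\cap\wh I$ is an ideal of $\wh X$. Therefore $J\id X$.

\medskip
\emph{Step 2: the neutral algebras form a radical class.} Let $J\id I\id X$, with $I/J$ hereditarily semiprime and $Y=X/I$.

Suppose that $Y$ is a quotient of a neutral algebra $Y'$. In the pullback $X'=X\times_YY'$ we have $J\times0\id I\times0\id X'$, with factors $I/J$ and $Y'$. Hence $J\times0\id X'$. Projecting onto $X$, we get $J\id X$.

Suppose that $Y$ is the union of a chain of neutral ideals. Then $J$ is an ideal of the preimage of each of them, and hence of $X$.

Finally, suppose that $I\subseteq I_1\id X$, with $I_1/I$ and $X/I_1$ neutral. The first assumption gives $J\id I_1$. Define $J_1\id I_1$ by $J_1/J=\beta(I_1/J)$. Then $I_1/J_1$ is $\beta$-semisimple, hence hereditarily semiprime, and the second assumption gives $J_1\id X$. Now $(J_1\cap I)/J$ is an ideal of $J_1/J$, so it lies in $\beta$ by Lemma~\ref{baer}. It is also an ideal of the $\beta$-semisimple algebra $I/J$, so it is zero. Thus $J=J_1\cap I$ is an ideal of $X$.

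\medskip
By the two steps, every member of $\beta$ is neutral. For an arbitrary algebra $Y$, both $\beta(Y)$ and $Y/\beta(Y)$ are therefore neutral, and so is $Y$. This proves (B).
\end{proof}

\begin{corollary}
If every semisimple class in $\V$ is hereditary, then $\V$ satisfies $(\mathrm C_n)$ for some $n$, and every class of algebras generates a characteristic torsion theory.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{ads} with Proposition~\ref{perfect} and Theorem~\ref{dickson}, recalling that (B) implies (R$^*$).
\end{proof}

\begin{remark}
Theorem~\ref{ads} is a statement about all radicals at once. It does not assert that a single radical with a hereditary semisimple class has the ADS property. Note also that (B), unlike (P) and (R), has not been reduced here to finitely many identities.
\end{remark}

\section{Examples}
\label{sec-examples}

We conclude by testing the conditions on some concrete varieties, all defined by multilinear identities. The outcome is shown in the following table, where the last two columns refer to the equivalent conditions of Theorems~\ref{dickson} and~\ref{ads}. In particular, neither main theorem remains true if one of its two conditions is dropped.

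\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Variety & (P) & (R) & (B) & Dickson & ADS\\
\hline
Associative & yes & yes & yes & yes & yes\\
Novikov, $\operatorname{char}k\ne2$ & yes & yes & yes & yes & yes\\
Lie, Leibniz, Poisson & yes & yes & no & yes & no\\
Example~\ref{ex-der} & yes & no & no & no & no\\
Abelian-by-associative & no & yes & yes & no & no\\
\hline
\end{tabular}
\end{center}

The first row is classical: associative algebras form a $2$-variety, and (B) follows from Andrunakievich's lemma. In the rest of the section, juxtaposition of elements denotes the product of the algebra at hand.

\subsection*{Lie, Leibniz and Poisson algebras}

\begin{proposition}
In the varieties of Lie, Leibniz and Poisson algebras, every class closed under subalgebras, products and extensions is the torsion-free class of a characteristic torsion theory. Each of these varieties has a non-hereditary semisimple class.
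\end{proposition}
\begin{proof}
The defining identities show that all three are $2$-varieties. By Corollary~\ref{literal} and Theorem~\ref{dickson}, the first assertion reduces to (R$^*$). In a left Leibniz algebra we have $(aa)b=0$, so $(aa)(aa)=0$ and the only reduced algebra is zero. Hence (R$^*$) holds for Leibniz and for Lie algebras.

Let $J\id I\id X$ be Poisson algebras with $I/J$ reduced. Since the bracket is alternating, an element of $I$ whose square lies in $J$ is itself in $J$. Take $x\in X$ and $j\in J$. Then $(xj)^2=(x^2j)j\in J$, and so $xj\in J$. For $i\in I$ we deduce that
\[
i\{x,j\}=\{xi,j\}-x\{i,j\}\in J.
\]
Taking $i=\{x,j\}$, we obtain $\{x,j\}\in J$.

For the second assertion we use a standard example. Let $S$ be the simple Lie algebra $k^3$ with the cross product. Put $I=S\otimes k[t]$ and $J=S\otimes tk[t]$, and let $X$ be the semidirect product of $I$ with the derivation $d/dt$. Then $\overline J/J\cong S$, which is not in $\beta$ by Lemma~\ref{baer}. Lie algebras are Leibniz algebras, and also Poisson algebras with zero product. So (B) fails in all three varieties, and Theorem~\ref{ads} applies.
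\end{proof}

\subsection*{Novikov and pre-Lie algebras}

A \emph{pre-Lie algebra} satisfies $(ab)c-a(bc)=(ba)c-b(ac)$. It is a \emph{Novikov algebra} if, in addition, $(ab)c=(ac)b$. The following computation is close to those used by Panasenko to study particular radicals of Novikov algebras (\cite{Pan1,Pan2}).

\begin{proposition}
If $\operatorname{char}k\ne2$, the variety of Novikov algebras satisfies \textup{(P)} and \textup{(B)}.
\end{proposition}
\begin{proof}
The identities $(ab)x=(ax)b$ and $x(ab)=(xa)b+a(xb)-(ax)b$ show that this is a $2$-variety, so (P) holds. Let $J\id I\id X$ with $\beta(I/J)=0$. Then $H=I/J$ has no non-zero solvable ideal. Fix $x\in X$.

By the pre-Lie identity, $L=\{h\in H\mid hh'=0\text{ for all }h'\in H\}$ is an ideal of $H$. It is abelian, hence zero. Since $(xj)i=(xi)j\in J$ for $i\in I$ and $j\in J$, it follows that $xj\in J$.

Let $W$ be the image in $H$ of $\{jx\mid j\in J\}$. For $i\in I$ and $j\in J$ we have $(jx)i=(ji)x$ and
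\[
i(jx)=(ix)j-(ji)x+j(ix)\equiv-(ji)x\pmod J.
\]
Thus $W$ is an anticommutative ideal of $H$. For $a,b,c\in W$ we get
\[
(ab)c=(ac)b=-(ca)b=-(cb)a=(bc)a=(ba)c=-(ab)c.
\]
Hence $W$ is solvable, so $W=0$ and $jx\in J$.
\end{proof}

\begin{example}
Let $X$ have basis $e,x,w$, with $ee=e$, $ex=w$, and all other products of basis elements zero. Then $J=ke$ is a perfect ideal of the ideal $I=ke+kw$, but it is not an ideal of $X$. The algebra $X$ is pre-Lie, so both theorems fail for pre-Lie algebras.

The algebra $X$ also lies in the variety of \emph{abelian-by-associative} algebras, those having an abelian ideal with associative quotient. In this variety Andrunakievich's lemma, applied modulo that ideal, shows that $\overline J/J$ is always solvable. So (B) holds there, while (P) does not.
\end{example}

\subsection*{Commutative algebras with derivations}

The last example shows that even the identities $(\mathrm C_1)$ do not imply Dickson's theorem.

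\begin{example}
\label{ex-der}
Consider algebras with a commutative associative product and a second operation $\triangleright$, subject to
\begin{gather*}
x\triangleright(ab)=(x\triangleright a)b+a(x\triangleright b),\qquad x\triangleright(a\triangleright b)=a\triangleright(x\triangleright b),\\
(ab)\triangleright x=0,\qquad(a\triangleright b)\triangleright x=0.
\end{gather*}
These identities imply $x(a\triangleright b)=a\triangleright(xb)-(a\triangleright x)b$. So they define a $2$-variety satisfying $(\mathrm C_1)$.

Let $X$ be the commutative algebra $k[t]\times uk[u]$, with
\[
(f,g)\triangleright(f_1,g_1)=\Bigl(g'(0)\,\frac{df_1}{dt},\,0\Bigr).
\]
The identities are satisfied. Put $I=k[t]\times0$ and $J=tk[t]\times0$. Then $J\id I\id X$, and the factors $I/J\cong k$ and $X/I\cong uk[u]$ are reduced. However, $(0,u)\triangleright(t,0)=(1,0)\notin J$. Thus (R) fails, and by the proof of Theorem~\ref{dickson} the single algebra $\wh J$ generates an orthogonal pair that is not a torsion theory.
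\end{example}

\phantomsection
\end{document}
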